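\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\sph}{\mathbb{S}}
\newcommand{\tor}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\finthm}{\nopagebreak\hfill$\blacksquare$\par\medskip}
\newcommand{\finlem}{\nopagebreak\hfill$\square$\par\medskip}

\newtheorem{defi}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\begin{document}

\title{On the existence of invariant contact circles\\ and contact spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of M.~Zessin's characterization of the principal $\sph^1$-bundles over closed surfaces which carry an invariant contact circle or contact sphere. Both obstructions come from counting the zeros of one vector field on the base. Existence follows from one estimate, valid for every bundle over the sphere or the torus and for every connection.
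\end{abstract}

\section{Introduction and generalities}

The study of linear families of contact forms goes back to H.~Geiges and J.~Gonzalo (see \cite{GG1}), who showed that contact circles exist on all closed orientable 3-manifolds (see \cite{GG2}). The answer changes if the forms must be invariant under a free circle action. By the two main theorems of M.~Zessin's paper \cite{Z} (Theorems 2 and 3 there), an invariant contact circle exists exactly when the base surface is a sphere or a torus, and an invariant contact sphere exactly when it is a sphere. We prove both theorems here. The results of \cite{Z} in higher dimensions are not discussed.

The only earlier proof we know is Zessin's. For contact circles, it establishes a fibration theorem by means of R.~Lutz's knotted fibrations (see \cite{L2}) and identifies the base by following the fibres. For contact spheres, it excludes the torus by a further argument, based on a description of the singular sets which uses an equivariant form of Gray's theorem. To construct examples, it first makes the curvature of the connection constant, then chooses a parameter according to the sign of the curvature, and treats the trivial bundle over the sphere separately.

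None of these steps is needed below. We show that the Euler characteristic of the base is the number of points where the singular sets of a contact circle meet. This number is non-negative, and for a suitable circle inside a contact sphere it is positive. For the converse we keep Zessin's forms, but take the parameter small, so that the curvature no longer matters. Apart from calculus and the classification of surfaces, we use only the Poincar\'e--Hopf theorem.

Paragraph 2 recalls two examples on trivial bundles. Paragraph 3 contains the counting argument. The two theorems are stated in paragraphs 4 and 5, where their necessary parts are deduced from it. In paragraph 6 the examples are carried over to arbitrary bundles with the same base.

\vspace{0.4cm}
We first fix the terminology. All objects are smooth. A 1-form $\omega$ on a 3-manifold is a contact form if $\omega\wedge d\omega$ has no zero.

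\begin{defi} ---
The 1-forms $\omega_1,\dots,\omega_{p+1}$ generate a \emph{contact $p$-sphere} if $\omega_\lambda=\sum_i\lambda_i\,\omega_i$ is a contact form for every unit vector $\lambda\in\R^{p+1}$, or equivalently for every $\lambda\neq0$. We say \emph{contact circle} if $p=1$ and \emph{contact sphere} if $p=2$.
\end{defi}

Throughout, $M$ is a principal $\sph^1$-bundle over a closed, connected, orientable surface $B$, and $\Omega$ is an area form on $B$. We identify functions and forms on $B$ with their pullbacks to $M$. Let $\alpha$ be any connection form. Then $d\alpha=f\,\Omega$ for some function $f$ on $B$.

A contact $p$-sphere on $M$ is \emph{invariant} if the circle action preserves each of its elements. The invariant 1-forms are the forms $\omega=\eta+\varphi\,\alpha$, where $\eta$ is a 1-form and $\varphi$ a function on $B$; both depend linearly on $\omega$. Since $d\omega=d\eta+d\varphi\wedge\alpha+f\varphi\,\Omega$ and 3-forms on $B$ vanish, we have the standard formula (see for instance \cite[Lemma 3.1]{DG})
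\begin{equation}\label{vol}
\omega\wedge d\omega=\big(\varphi\,d\eta+\eta\wedge d\varphi+f\varphi^2\,\Omega\big)\wedge\alpha .
\end{equation}

\section{Examples on $\sph^2\times\sph^1$ and on $\tor^3$}\label{examples}

We describe functions $\varphi_\lambda$ and 1-forms $\eta_\lambda$ on $\sph^2$ and on $\tor^2$, linear in $\lambda\in\R^3$ and in $\lambda\in\R^2$ respectively, such that for every unit vector $\lambda$
\begin{equation}\label{model}
|\varphi_\lambda|\leq1\qquad\textrm{and}\qquad
\varphi_\lambda\,d\eta_\lambda+\eta_\lambda\wedge d\varphi_\lambda=g_\lambda\,\Omega\quad\textrm{with}\quad g_\lambda\geq1 .
\end{equation}

On the unit sphere $\sph^2\subset\R^3$, with $\Omega=x\,dy\wedge dz+y\,dz\wedge dx+z\,dx\wedge dy$, put
$$\varphi_\lambda(q)=\langle\lambda,q\rangle,\qquad(\eta_\lambda)_q(w)=\det(\lambda,q,w).$$
These definitions and $\Omega$ are unchanged when $\lambda$ and the sphere are rotated together, so it suffices to check (\ref{model}) for $\lambda=(0,0,1)$. Then $\varphi_\lambda=z$ and $\eta_\lambda=x\,dy-y\,dx$. As $dx\wedge dy=z\,\Omega$ on $\sph^2$, we get
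$$\varphi_\lambda\,d\eta_\lambda+\eta_\lambda\wedge d\varphi_\lambda
=2z\,dx\wedge dy+x\,dy\wedge dz+y\,dz\wedge dx=(1+z^2)\,\Omega .$$

On $\tor^2=(\R/2\pi\mathbb{Z})^2$, with $\Omega=d\theta_1\wedge d\theta_2$, put
$$\varphi_\lambda=\lambda_1\cos\theta_1+\lambda_2\sin\theta_1,\qquad
\eta_\lambda=(\lambda_1\sin\theta_1-\lambda_2\cos\theta_1)\,d\theta_2 .$$
For $\lambda=(\cos t,\sin t)$ this reads $\varphi_\lambda=\cos(\theta_1-t)$ and $\eta_\lambda=\sin(\theta_1-t)\,d\theta_2$. So (\ref{model}) holds with $g_\lambda=\cos^2(\theta_1-t)+\sin^2(\theta_1-t)=1$.

By (\ref{vol}), the forms $\eta_\lambda+\varphi_\lambda\,d\theta$ are contact forms on $B\times\sph^1$, where $\theta$ is the fibre coordinate. They make up the contact sphere of Geiges and Gonzalo on $\sph^2\times\sph^1$ (see \cite{GG2}) and the usual contact circle on $\tor^3$.

\section{Singular sets and the Euler characteristic}

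The following notion is due to Lutz (see \cite{L1}).

\begin{defi} ---
The \emph{singular set} $\Sigma_\omega\subset B$ of an invariant contact form $\omega=\eta+\varphi\,\alpha$ is the zero set of $\varphi$.
\end{defi}

Recall the Poincar\'e--Hopf theorem (see \cite[\S6]{Mi}): if a vector field on $B$ has only isolated zeros, then the sum of their indices is the Euler characteristic $\chi(B)$. On a surface, sources and sinks both have index $+1$.

\begin{prop}\label{count} ---
If $\omega_1$ and $\omega_2$ generate an invariant contact circle on $M$, then $\Sigma=\Sigma_{\omega_1}\cap\Sigma_{\omega_2}$ consists of exactly $\chi(B)$ points.
\end{prop}

{\bf Proof:} Write $\omega_i=\eta_i+\varphi_i\,\alpha$. The right-hand side of (\ref{vol}) is zero at any point where $\varphi$ and $d\varphi$ both vanish. Hence, as observed in \cite{L1} and \cite{Z},
\begin{itemize}
\item[$(*)$] for constants $(a,b)\neq(0,0)$, the function $a\,\varphi_1+b\,\varphi_2$ has non-zero differential at each of its zeros.
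\end{itemize}
Define a vector field $Y$ on $B$ by
$$Y\lrcorner\,\Omega=\varphi_1\,d\varphi_2-\varphi_2\,d\varphi_1 .$$

Let $q\notin\Sigma$. Then $(*)$ applies to $\varphi_1(q)\,\varphi_2-\varphi_2(q)\,\varphi_1$. This function vanishes at $q$, and its differential there is $(Y\lrcorner\,\Omega)_q$. So $Y_q\neq0$.

Let $q\in\Sigma$. Then all the functions in $(*)$ vanish at $q$, so $d\varphi_1$ and $d\varphi_2$ are linearly independent at $q$. Thus $(u,v)=(\varphi_1,\varphi_2)$ are local coordinates centred at $q$. Writing $\Omega=h\,du\wedge dv$, where $h$ has no zero, we find
$$Y=\frac1h\Big(u\,\frac{\partial}{\partial u}+v\,\frac{\partial}{\partial v}\Big).$$
So $q$ is an isolated zero of $Y$, and it is a source or a sink.

The zeros of $Y$ are therefore the points of $\Sigma$, each with index $+1$, and the Poincar\'e--Hopf theorem gives the result.
\finlem

{\bf Remark:} In polar coordinates $(\varphi_1,\varphi_2)=(r\cos\vartheta,r\sin\vartheta)$, the form $Y\lrcorner\,\Omega$ is $r^2d\vartheta$, an expression familiar from open books (see \cite[\S5.3]{DG}). The angle $\vartheta$ is the map which is shown in \cite{Z} to be a knotted fibration. We do not use this fact.

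\section{Invariant contact circles}

\begin{theorem}[Zessin]\label{circle} ---
A principal $\sph^1$-bundle over a closed, connected, orientable surface $B$ carries an invariant contact circle if and only if $B$ is diffeomorphic to $\sph^2$ or to $\tor^2$.
\end{theorem}

{\bf Proof (necessary part):} Proposition \ref{count} gives $\chi(B)\geq0$, so $B$ has genus $0$ or $1$.
\finthm

\section{Invariant contact spheres}

\begin{theorem}[Zessin]\label{sphere} ---
A principal $\sph^1$-bundle over a closed, connected, orientable surface $B$ carries an invariant contact sphere if and only if $B$ is diffeomorphic to $\sph^2$.
\end{theorem}

{\bf Proof (necessary part):} Let $\omega_i=\eta_i+\varphi_i\,\alpha$, $i=1,2,3$, generate an invariant contact sphere, and pick any $q\in B$. The kernel of the linear form $\lambda\mapsto\sum_i\lambda_i\,\varphi_i(q)$ on $\R^3$ contains two orthonormal vectors $\mu$ and $\nu$. Then $\omega_\mu$ and $\omega_\nu$ generate an invariant contact circle, and both their singular sets contain $q$. Proposition \ref{count} gives $\chi(B)\geq1$, so $B$ has genus $0$.
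\finthm

\section{Construction of examples}

The next proposition gives the sufficient parts of Theorems \ref{circle} and \ref{sphere}, and so completes their proofs.

\begin{prop}\label{existence} ---
Let $B$ be $\sph^2$ (resp.\ $\tor^2$), with $\Omega$, $\varphi_\lambda$ and $\eta_\lambda$ as in paragraph \ref{examples}. Let $M$ be any principal $\sph^1$-bundle over $B$ and $\alpha$ any connection form, with $d\alpha=f\,\Omega$. Choose $k>0$ such that $k\max_B|f|<1$. Then the forms
$$\omega_\lambda=\eta_\lambda+k\,\varphi_\lambda\,\alpha,\qquad|\lambda|=1,$$
make up an invariant contact sphere (resp.\ contact circle) on $M$. In particular, $M$ carries an invariant contact circle in both cases.
\end{prop}

{\bf Proof:} The forms $\omega_\lambda$ are invariant and linear in $\lambda$. For $|\lambda|=1$, (\ref{vol}) and (\ref{model}) give
$$\omega_\lambda\wedge d\omega_\lambda=k\,\big(g_\lambda+k\,f\,\varphi_\lambda^2\big)\,\Omega\wedge\alpha,
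\qquad g_\lambda+k\,f\,\varphi_\lambda^2\geq1-k\,|f|>0 .$$
As $\Omega\wedge\alpha$ is a volume form, $\omega_\lambda$ is a contact form. Over $\sph^2$, the forms with $\lambda_3=0$ give a contact circle.
\finthm

{\bf Remark:} These are the forms of \cite[\S6]{Z}, with the coordinate functions as the choice of functions on $\sph^2$, and up to order and the sign of $\theta_2$ on $\tor^2$. What differs is the choice of $k$ and the verification. Rescaling in order to make the curvature negligible is also how F.~Ding and H.~Geiges pass from trivial to non-trivial bundles for a single invariant contact structure (see \cite[Corollary 5.1]{DG}).

\end{document}
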